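\documentclass[11pt, reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\prob}{\mathbb P}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\title[Large deviations via Pascal's rule]
{The semi-infinite asymmetric exclusion process:\\ large deviations via Pascal's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the totally asymmetric exclusion process on the positive integers, fed by a source at the origin. Duhart, M\"orters and Zimmer proved that its stationary particle density in a long box satisfies a large deviation principle, and found the rate function. We give a short and elementary proof of their theorem. Two inductions, based on a recursion of Liggett (1975), show that the probability of seeing exactly $k$ particles on the first $n$ sites agrees with an explicit binomial sum up to a factor of at most $n+1$. The key observation is that summing the recursion over the cyclic rotations of a configuration turns it into a Pascal inequality.
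\end{abstract}

\maketitle

{\footnotesize {\bf MSC classification:} Primary 60F10; Secondary 60K35, 82C22.}

\section{Introduction}

A system that carries a steady current is in general not described by a Gibbs measure, and the cost of a macroscopic fluctuation cannot be read off from an energy. Exclusion processes are among the few such systems for which this cost is known explicitly. The answers tend to be much simpler than their derivations. The aim of this paper is to close that gap in one basic example.
\medskip

The example is the totally asymmetric exclusion process (TASEP) on $\N=\{1,2,\dots\}$. Each site holds at most one particle. A particle moves one step to the right at rate one whenever that site is free, and a new particle appears at site one at rate $\alpha$ whenever this is free. Liggett~\cite{L} found the limiting measures of this process and a recursion for their cylinder probabilities. For $\alpha>\frac12$ these measures are typically correlated. Duhart, M\"orters and Zimmer~\cite{DMZ} showed that the density of particles on the first $n$ sites then obeys a large deviation principle whose rate function consists of three analytic pieces.
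\medskip

The proof in~\cite{DMZ} starts from Grosskinsky's half-line version~\cite{G} of the matrix product ansatz of Derrida \emph{et al.}~\cite{DEHP}. It bounds the cumulant generating function from above by the spectral theory of Toeplitz operators, and from below by computing coefficients in a normally ordered expansion. The G\"artner--Ellis theorem then gives the result. For the process on a finite interval, the same rate function had been obtained by Derrida, Lebowitz and Speer~\cite{DLS}.

Other methods have since become available. Bryc and Weso\l owski~\cite{BW} express the generating functions of the finite system and of its semi-infinite limits through Askey--Wilson processes, and extract large deviations from the supports of these processes. For the finite TASEP, Bryc and Zatitskii~\cite{BZ} represent the stationary measure by a pair of weighted random walks and apply Mogulskii's theorem and the contraction principle, while Gabrielli and Iacovissi~\cite{GI} use a hidden Markov representation. These methods reach partially asymmetric dynamics or whole density profiles. Each of them first builds an exact representation of the measure and then applies a large deviation theorem to it.
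\medskip

Here we reprove the theorem of~\cite{DMZ} without either step. We compare Liggett's recursion directly with Pascal's rule. The probability of a configuration is bounded \emph{above} by an explicit binomial sum, and the total probability of its cyclic rotations is bounded \emph{below} by the same sum, up to a linear factor. As rotations preserve the number of particles, this determines the distribution of that number up to a linear factor, for every $n$. It remains only to maximise a concave function of one variable.

Two earlier ideas lie behind this argument. Induction on the length of a configuration is also how Bryc and Zatitskii verify their representation, and our binomial sum is their two-line weight with the minimum along a path replaced by the minimum over its two endpoints. Summing over rotations is the device of the cycle lemma of Dvoretzky and Motzkin~\cite{DM}, and is also suggested by the solution of the two-species TASEP on a ring~\cite{DJLS}. We have not seen it used to estimate the present measures.
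\medskip

Section~2 introduces the model and states the theorem. Section~3 recalls Liggett's recursion and defines the binomial sum. The upper and lower bounds are proved in Sections~4 and~5. In Section~6 we deduce the theorem and comment on the method.

\section{The semi-infinite TASEP}

\subsection{Background}

The semi-infinite TASEP with injection rate $\alpha\in(0,1)$ is the Markov process on $\{0,1\}^{\N}$ whose generator acts on local functions by
\[
Gg(\eta)=\alpha(1-\eta_1)\big(g(\eta^{1})-g(\eta)\big)
+\sum_{j\in\N}\eta_j(1-\eta_{j+1})\big(g(\eta^{j,j+1})-g(\eta)\big).
\]
Here $\eta^1$ is $\eta$ with the first coordinate flipped, and $\eta^{j,j+1}$ is $\eta$ with coordinates $j$ and $j+1$ exchanged. Let $\nu_\alpha$ be the Bernoulli product measure with density $\alpha$. The following part of Liggett's ergodic theorem specifies the measures we study.

\begin{teo}[{\cite[Theorem 1.8]{L}}]\label{ergodic}
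There are stationary measures $\mu^\alpha_\varrho$, for $\alpha>\frac12$ and $\frac12\le\varrho\le1$, with the following property. Start the process in a product measure whose density at site $j$ tends to $\rho$ as $j\to\infty$. Then its law converges weakly
\begin{itemize}
\item to $\nu_\alpha$, if $\alpha\le\frac12$ and $\rho<1-\alpha$;
\item to $\mu^\alpha_\varrho$ with $\varrho=\max\{\rho,\frac12\}$, if $\alpha>\frac12$.
\end{itemize}
\end{teo}

\subsection{Main result}

We are interested in the empirical density
\[
Z_n=\frac1n\sum_{j=1}^n\eta_j .
\]
The sequence $(Z_n)$ satisfies a large deviation principle under $\prob$, with lower semicontinuous rate function $I\colon[0,1]\to[0,\infty]$, if
\[
\liminf_{n\to\infty}\tfrac1n\log\prob\{Z_n\in U\}\ge-\inf_U I
\quad\text{and}\quad
\limsup_{n\to\infty}\tfrac1n\log\prob\{Z_n\in F\}\le-\inf_F I
\]
for all open $U\subset[0,1]$ and closed $F\subset[0,1]$. With $0\log0=0$, put
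\[
H(z)=-z\log z-(1-z)\log(1-z),\qquad
h(z\,|\,r)=z\log\frac zr+(1-z)\log\frac{1-z}{1-r}.
\]

\begin{teo}[{\cite[Theorem 2.2]{DMZ}}]\label{main}
Let $\prob$ be the stationary measure that Theorem~\ref{ergodic} assigns to $\alpha\in(0,1)$ and $\rho$. In each of the following cases, $(Z_n)$ satisfies a large deviation principle under $\prob$ with the stated convex rate function.
\begin{enumerate}
\item[(a)] For $\alpha\le\frac12$ and $\rho<1-\alpha$, the rate function is $I(z)=h(z\,|\,\alpha)$.
\item[(b)] For $\alpha>\frac12$ and $0\le\rho\le\frac12$, it is
\[
I(z)=\begin{cases}
h(z\,|\,\alpha)+\log\big(4\alpha(1-\alpha)\big)&\text{if }0\le z\le1-\alpha,\\[1mm]
2\log2-2H(z)&\text{if }1-\alpha<z\le\frac12,\\[1mm]
\log2-H(z)&\text{if }\frac12<z\le1.
\end{cases}
\]
\item[(c)] For $\frac12<\rho<\alpha$, it is
\[
I(z)=\begin{cases}
h(z\,|\,\alpha)+\log\dfrac{\alpha(1-\alpha)}{\rho(1-\rho)}&\text{if }0\le z\le1-\alpha,\\[3mm]
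-2H(z)-\log\big(\rho(1-\rho)\big)&\text{if }1-\alpha<z\le1-\rho,\\[1mm]
h(z\,|\,\rho)&\text{if }1-\rho<z\le1.
\end{cases}
\]
\end{enumerate}
\end{teo}

Part~(a) concerns independent variables. The formula in~(b) is the one in~(c) with $\frac12$ in place of $\rho$, and we prove these two parts together.

\section{Liggett's recursion}

In Sections~3 to~5 we fix $\frac12\le\varrho<\alpha<1$ and put
\[
\mu=\mu^\alpha_\varrho,\qquad c=\varrho(1-\varrho),\qquad
a=\frac{1-\alpha}{\alpha},\qquad b=\frac{1-\varrho}{\varrho},
\]
so that $0<a<b\le1$. A \emph{word} is a finite, possibly empty, string of zeros and ones. It has \emph{type} $(k,m)$ if it contains $k$ ones and $m$ zeros. For a word $w$ of length $n$, let $\mu[w]$ be the probability that $\eta_1\dots\eta_n=w$. We need only one fact about $\mu$. It is the same description of $\mu$ that is used in~\cite[Section~3]{DMZ} to identify it with a matrix product.

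\begin{teo}[{\cite[Theorem 3.10 (c), (d)]{L}}]\label{recursion}
For all nonempty words $u$ and $v$,
\[
\mu[u10v]=c\,\big(\mu[u1v]+\mu[u0v]\big)
\qquad\text{and}\qquad
\alpha\,\mu[0v]=c\,\mu[v].
\]
\end{teo}

Empty words may be allowed as well. For empty $v$, add the identities for $v=0$ and $v=1$. For empty $u$, take $u=0$ in the first identity and remove the leading zeros with the second. Hence the \emph{weight} $f(w)=c^{-n}\mu[w]$ of a word $w$ of length $n$ satisfies
\begin{equation}\label{rules}
f(u10v)=f(u1v)+f(u0v),\qquad f(0v)=\alpha^{-1}f(v)
\end{equation}
for all words $u,v$. These rules shorten every word except the words $1^k$, which we estimate directly.

\begin{lem}\label{ones}
For $k\ge0$ we have $1\le(1-\varrho)^kf(1^k)\le k+1$.
\end{lem}

\begin{proof}
Let $p_k=\mu[1^k]$. Then $p_0=1$, $p_1=1-c/\alpha$ and, for $k\ge1$,
\[
p_k-p_{k+1}=\mu[1^k0]=c\,\big(\mu[1^k]+\mu[1^{k-1}0]\big)=c\,p_{k-1}.
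\]
This says that $p_{k+1}-\varrho p_k=(1-\varrho)(p_k-\varrho p_{k-1})$, and so
\[
p_k-\varrho p_{k-1}=(1-\varrho/\alpha)(1-\varrho)^k\qquad\text{for }k\ge1.
\]
The sequence $(1-\varrho)^kf(1^k)=p_k/\varrho^k$ therefore starts at $1$ and has increments $(1-\varrho/\alpha)\,b^k\in[0,1]$.
\end{proof}

The first rule in~\eqref{rules} expresses a weight of type $(k,m)$ as the sum of a weight of type $(k,m-1)$ and one of type $(k-1,m)$. We shall compare the weights with an array that obeys the same rule but depends on the type alone. For $k,m\ge0$ and $n=k+m$, define
\[
\Psi(k,m)=\sum_{\ell=0}^n\binom n\ell\,\psi(\ell-k),
\qquad\text{where }\psi(d)=\min\{a^d,b^d\}.
\]

\begin{lem}\label{array}
The array $\Psi$ has the following properties.
\begin{enumerate}
\item[(i)] $\Psi(0,m)=\alpha^{-m}$ and $\Psi(k,0)=(1-\varrho)^{-k}$.
\item[(ii)] $\Psi(k,m)=\Psi(k,m-1)+\Psi(k-1,m)$ if $k,m\ge1$.
\item[(iii)] $\Psi(k,m)\ge\alpha^{-1}\Psi(k,m-1)$ if $m\ge1$.
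\end{enumerate}
\end{lem}

\begin{proof}
As $\psi(d)=a^d$ for $d\ge0$ and $\psi(d)=b^d$ for $d\le0$, the binomial theorem gives $\Psi(0,m)=(1+a)^m$ and $\Psi(k,0)=(1+1/b)^k$. This is~(i). For $n\ge1$, Pascal's rule gives
\[
\Psi(k,m)=\sum_{\ell=0}^{n-1}\binom{n-1}\ell\big(\psi(\ell-k)+\psi(\ell+1-k)\big).
\]
This implies~(ii), and also~(iii) because $\psi(d+1)\ge a\,\psi(d)$ and $1+a=\alpha^{-1}$.
\end{proof}

\section{Upper bound: Induction on words}

The upper bound holds for each configuration separately.

\begin{prop}\label{upper}
If $w$ has type $(k,m)$, then $f(w)\le(k+1)\,\Psi(k,m)$.
\end{prop}

\begin{proof}
We use induction on the length of $w$. If $m=0$, the claim follows from Lemma~\ref{ones} and Lemma~\ref{array}(i). Otherwise $w$ begins with $0$ or contains $10$. If $w=0v$, then~\eqref{rules} and Lemma~\ref{array}(iii) give
\[
f(w)=\alpha^{-1}f(v)\le(k+1)\,\alpha^{-1}\Psi(k,m-1)\le(k+1)\,\Psi(k,m).
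\]
If $w=u10v$, then~\eqref{rules} and Lemma~\ref{array}(ii) give
\[
f(w)=f(u1v)+f(u0v)\le(k+1)\,\Psi(k,m-1)+k\,\Psi(k-1,m)\le(k+1)\,\Psi(k,m).\qedhere
\]
\end{proof}

\section{Lower bound: Summing over rotations}

The same induction cannot give a lower bound, since Lemma~\ref{array}(iii) points the wrong way when $w$ begins with $0$. We avoid this case by writing the word on a circle, where every nonconstant word contains $10$. For $w=w_1\dots w_n$ with $n\ge1$, let
\[
T(w)=\sum_{j=1}^nf(w_j\dots w_nw_1\dots w_{j-1})
\]
be the total weight of the $n$ rotations of $w$. This quantity does not change when $w$ is rotated.

\begin{prop}\label{lower}
If $w$ is nonempty and has type $(k,m)$, then $T(w)\ge\Psi(k,m)$.
\end{prop}

\begin{proof}
We use induction on $n=k+m$. If $w$ is constant, then $T(w)\ge f(w)\ge\Psi(k,m)$ by Lemma~\ref{array}(i), together with $f(0^m)=\alpha^{-m}$ or Lemma~\ref{ones}.

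Otherwise we may rotate $w$ and assume that $w=10x$. Exactly one of the $n$ rotations separates the two initial letters, namely $0x1$. The others are the words $q10p$, where $x=pq$ runs over the $n-1$ ways to cut $x$ into two possibly empty parts. The same cuts list the rotations $q1p$ of $1x$ and the rotations $q0p$ of $0x$. Dropping the term $f(0x1)\ge0$ and using~\eqref{rules}, we get
\[
T(10x)\ge\sum_{x=pq}f(q10p)=\sum_{x=pq}\big(f(q1p)+f(q0p)\big)=T(1x)+T(0x).
\]
By the induction hypothesis and Lemma~\ref{array}(ii), the right hand side is at least $\Psi(k,m-1)+\Psi(k-1,m)=\Psi(k,m)$.
\end{proof}

\begin{cor}\label{sandwich}
For all $n\ge1$ and $0\le k\le n$,
\[
\frac1n\;\le\;\frac{\mu\{Z_n=k/n\}}{c^n\binom nk\Psi(k,n-k)}\;\le\;n+1 .
\]
\end{cor}

\begin{proof}
We have $\mu\{Z_n=k/n\}=c^n\sum_wf(w)$, where $w$ runs over the $\binom nk$ words of type $(k,n-k)$. Each rotation permutes these words, so $\sum_wT(w)=n\sum_wf(w)$. Now sum Propositions~\ref{upper} and~\ref{lower} over $w$.
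\end{proof}

\section{The rate function}

We use the standard estimate
\begin{equation}\label{entropy}
\frac1{n+1}\le\binom n\ell e^{-nH(\ell/n)}\le1\qquad\text{for }0\le\ell\le n.
\end{equation}
It holds because the middle term is the largest of the $n+1$ point probabilities of the binomial distribution with parameters $n$ and $\ell/n$.

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to show that $I$ is continuous and convex, and that
\begin{equation}\label{local}
\tfrac1n\log\prob\{Z_n=k/n\}=-I(k/n)+o(1)\qquad\text{uniformly in }0\le k\le n.
\end{equation}
Indeed, the bound for closed sets then follows because $Z_n$ takes only $n+1$ values. The bound for an open set $U$ follows by taking $k=\lfloor nz\rfloor$ for $z\in U$.

In case~(a), the function $h(\,\cdot\,|\,\alpha)$ is continuous and convex, and~\eqref{local} follows from~\eqref{entropy} and $\prob\{Z_n=k/n\}=\binom nk\alpha^k(1-\alpha)^{n-k}$.

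In cases~(b) and~(c) we have $\prob=\mu^\alpha_\varrho$ with $\varrho=\max\{\rho,\frac12\}<\alpha$. Define
\[
\varphi(y,z)=H(y)+\min\big\{(y-z)\log a,\;(y-z)\log b\big\}\qquad\text{for }y,z\in[0,1].
\]
By~\eqref{entropy}, the $\ell$-th of the $n+1$ terms of $\Psi(k,n-k)$ lies within a factor $n+1$ of $e^{n\varphi(\ell/n,k/n)}$. As $\varphi$ is uniformly continuous, Corollary~\ref{sandwich} gives~\eqref{local} with
\[
I(z)=-\log c-H(z)-\max_{0\le y\le1}\varphi(y,z).
\]
This function is continuous, and it is convex because $H$ is concave and $\varphi$ is jointly concave.

To find the maximum, note that $\partial_y\varphi(y,z)$ equals $\log\frac{1-y}y+\log b$ for $y<z$, where it has the sign of $1-\varrho-y$. It equals $\log\frac{1-y}y+\log a$ for $y>z$, where it has the sign of $1-\alpha-y$. So the maximiser $y$ is the point of the interval $[1-\alpha,1-\varrho]$ nearest to $z$. At this point either $y=z$, or $y>z$ and $\frac y{1-y}=a$, or $y<z$ and $\frac y{1-y}=b$. In each case
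\[
\varphi(y,z)=H(y)+(y-z)\log\frac y{1-y}=-z\log y-(1-z)\log(1-y),
\]
and therefore
\[
I(z)=h(z\,|\,1-y)+\log\frac{y(1-y)}{\varrho(1-\varrho)} .
\]
Substituting $y=1-\alpha$, $y=z$ and $y=1-\varrho$ gives the three lines of~(b) and~(c).
\end{proof}

The proof shows where the three pieces of the rate function come from. They correspond to the dominant term of $\Psi(k,n-k)$ having its index $\ell$ above, at or below $k$, on the scale $n$. It also gives more than the theorem asks for, since Corollary~\ref{sandwich} estimates every point probability of $Z_n$ at every finite $n$.
\medskip

The economy of the argument comes from its narrow aim. Rotations preserve the number of particles but not their positions, so Proposition~\ref{lower} does not by itself give large deviations for density profiles. Total asymmetry is used in the form of~\eqref{rules}, and the assumption $\varrho<\alpha$ in Lemmas~\ref{ones} and~\ref{array}. Like~\cite{DMZ}, we make no claim about the case $\varrho>\alpha$.

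\end{document}
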